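\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}{Proposition}
\renewcommand{\themainprop}{\Roman{mainprop}}
\newtheorem{maincor}[mainprop]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathscr F}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{Mostly Contracting Random Maps\\ without Exponential Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrientos and Malicet proved that the annealed Koopman operator of a mostly contracting random map is quasi-compact when the logarithm of the Lipschitz constant has an exponential moment, and they deduced limit theorems from this. We remove the exponential moment. Quasi-compactness can then fail, but we show that, for every mostly contracting random map, the iterates of the operator are summable on a finite-codimensional space of Dini functions. A moment of order $p$ gives the optimal rate $o(n^{-p})$.

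The central limit theorem, the local limit theorem and, for uniquely ergodic maps, the Berry--Esseen bound $O(n^{-1/2})$ need no moment beyond the one in the definition of mostly contracting. For mixtures with different variances, the critical moment for this bound is $3/2$. We also obtain the local limit theorem for random matrix products in every dimension under a second moment.
\end{abstract}

\section{Introduction}

\subsection{Mostly contracting random maps}

Let $(X,d)$ be a compact metric space, rescaled so that $d\le1$, and let $(\Omega,\F,\PP)$, $\Omega=T^{\mathbb N}$, be a Bernoulli product space. We consider a measurable map $f:\Omega\times X\to X$ whose fiber maps $f_\omega=f_{\omega_0}$ are Lipschitz, and write
\[
f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0},\qquad N(\omega)=\log^+\Lip(f_\omega),\qquad Pg(x)=\E\, g(f_\omega(x)).
\]
The \emph{annealed Koopman operator} $P$ acts on the space $C(X)$ of complex continuous functions, with the uniform norm $\|\cdot\|$. A probability measure $\mu$ is \emph{stationary} if $P^*\mu=\mu$. Let $Lf^n_\omega(x)$ be the infimum of the Lipschitz constants of $f^n_\omega$ on balls centered at $x$. Following Barrientos and Malicet \cite{BM}, $f$ is \emph{mostly contracting} if
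\[
\E N<\infty\qquad\text{and}\qquad \sup_{\mu\text{ stationary}}\ \lim_{n\to\infty}\frac1n\int \E\log Lf^n_\omega(x)\,d\mu(x)<0 .
\]
It is \emph{mingled} if no iterate of $f$ has two disjoint non-empty closed invariant sets.

By \cite[Thm.~B]{BM}, a mostly contracting map which also satisfies
\begin{equation}\label{eq:exp}
\E e^{\beta N}<\infty\quad\text{for some }\beta>0
\end{equation}
has a quasi-compact operator $P$ on $C^\alpha(X)$ for small $\alpha$. The central limit, Berry--Esseen and large deviation theorems of \cite{BM} rest on this result. Its recent extension to locally compact spaces \cite{BM2} also assumes \eqref{eq:exp}. Our purpose is to determine what holds without \eqref{eq:exp}.

\subsection{Summability of the annealed Koopman operator}

For $g\in C(X)$ and $p\ge1$, put $\osc(g,\varepsilon)=\sup\{|g(x)-g(y)|:d(x,y)\le\varepsilon\}$, $\osc g=\osc(g,1)$, and
\[
|g|_{(p)}=\sum_{j\ge0}(j+1)^{p-1}\osc(g,e^{-j}),\qquad \|g\|_{(p)}=\|g\|+|g|_{(p)} .
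\]
We call $g$ \emph{Dini} if $|g|_{(1)}<\infty$. Every H\"older norm dominates each of the norms $\|\cdot\|_{(p)}$.

\begin{mainthm}\label{thm:A}
Let $f$ be a mostly contracting random map. There are $q\ge1$ and a finite-rank projection $\Pi$ such that $P^{qn}g\to\Pi g$ for every $g\in C(X)$, and
\[
\sum_{n\ge0}\|P^ng\|\le C\|g\|_{(1)}\qquad\text{for all } g\in\ker\Pi .
\]
More generally, if $\E N^p<\infty$ for some $p\ge1$, then
\[
\sum_{n\ge0}(n+1)^{p-1}\|P^ng\|\le C_p\|g\|_{(p)}\qquad\text{for all } g\in\ker\Pi .
\]
\end{mainthm}

The qualitative convergence is essentially in \cite{Mal}; the two inequalities are the new part. If $f$ is mingled, then $\Pi g=\mu(g)$, where $\mu$ is the unique stationary measure \cite[\S1.5]{BM}. Since $\|P^ng-\mu(g)\|$ is non-increasing, it is then $o(n^{-p})$ for every H\"older function $g$. Nothing better holds in general.

\begin{mainprop}\label{prop:sharp1}
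Let $Z$ be an integrable random variable with $\E Z<0$. There are a mingled mostly contracting random map of $[0,1]$ with $\log\Lip(f_\omega)$ distributed as $Z$, a Lipschitz function $g$, and $b>0$ such that
\[
\|P^ng-\mu(g)\|\ge\tfrac12\PP(Z\ge bn)\qquad\text{for all }n\ge1 .
\]
\end{mainprop}

For this map, the second inequality of Theorem~\ref{thm:A} holds if and only if $\E N^p<\infty$, and exponential convergence forces \eqref{eq:exp}. So, when \eqref{eq:exp} fails, $P$ is not quasi-compact on any Banach space continuously embedded in $C(X)$ that contains the Lipschitz functions. Mostly contracting maps have exponential local contraction \cite[Thm.~A]{BM}. Hence the question of \cite[\S1.6]{BM}, whether this property implies exponential convergence for aperiodic maps, has a negative answer.

\subsection{Central limit laws}

A mostly contracting map has finitely many ergodic stationary measures $\mu_1,\dots,\mu_r$, and there are continuous $P$-invariant functions $g_i\ge0$ such that $\frac1n\sum_{k<n}P^kg\to\sum_i\mu_i(g)g_i$ \cite[Cor.~I]{BM}.

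By a \emph{potential} we mean a measurable function $\xi:\Omega\times X\to\R$ such that $\xi_\omega=\xi_{\omega_0}$,
\[
\E M<\infty\ \text{ for }M(\omega)=\|\xi_\omega\|,\qquad\text{and}\qquad \E|\xi_\omega|_{(1)}<\infty .
\]
It is \emph{centered} if $\int\E\,\xi_\omega\,d\mu_i=0$ for every $i$. We set
\[
S_n(x)=\sum_{k=0}^{n-1}\xi_{\omega_k}(f^k_\omega(x)),\qquad P_tg(x)=\E\big[e^{it\xi_\omega(x)}g(f_\omega(x))\big].
\]
The potential is \emph{non-arithmetic} if, for every real $t\neq0$, $P_t$ has no eigenvalue of modulus one on $C(X)$. Let $\Phi$ be the standard normal distribution function.

\begin{mainthm}\label{thm:B}
Let $f$ be a mostly contracting random map and $\xi$ a centered potential with $\E M^2<\infty$. Then the limits $\sigma_i^2=\lim\frac1n\int\E S_n^2\,d\mu_i$ exist, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textbf{Central limit theorem.} For every $x$, $S_n(x)/\sqrt n$ converges in law to the mixture $\sum_ig_i(x)\mathcal N(0,\sigma_i^2)$.
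\item \textbf{Local limit theorem.} If $\xi$ is non-arithmetic, then all $\sigma_i$ are positive and, for every bounded interval $I$,
\[
\sup_{x\in X,\,z\in\R}\Big|\sqrt n\,\PP(S_n(x)\in z+I)-|I|\sum_i\frac{g_i(x)}{\sigma_i\sqrt{2\pi}}\,e^{-z^2/(2n\sigma_i^2)}\Big|\longrightarrow0 .
\]
\item \textbf{Berry--Esseen theorem.} Let $0<\delta\le1$, $\E M^{2+\delta}<\infty$ and $\min_i\sigma_i>0$. If either $\sigma_1=\dots=\sigma_r$ or $\E N^{1+\delta/2}<\infty$, then
\begin{equation}\label{eq:BE}
\sup_{x\in X,\,u\in\R}\Big|\PP(S_n(x)\le u\sqrt n)-\sum_ig_i(x)\Phi(u/\sigma_i)\Big|\le Cn^{-\delta/2}.
\end{equation}
\item \textbf{Large deviations.} If $M$ is bounded, there are $C,b>0$ with $\PP(|S_n(x)|>n\epsilon)\le Ce^{-bn\epsilon^2}$ for all $x$, $n$ and $\epsilon>0$.
\end{enumerate}
\end{mainthm}

The conditions on $M$ are the classical ones for independent summands, which is the case where $X$ is a point. If $\varphi$ is a real Dini function, then $\varphi\circ f_\omega$ is a bounded potential, by \eqref{eq:dini} below. We obtain:

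\begin{maincor}\label{cor:obs}
Let $f$ be any mostly contracting random map with a unique stationary measure $\mu$. Let $\varphi$ be a real Dini function with $\mu(\varphi)=0$ and asymptotic variance $\sigma^2>0$. Then
\[
\sup_{x,u}\Big|\PP\Big(\sum_{k=1}^n\varphi(f^k_\omega(x))\le u\sigma\sqrt n\Big)-\Phi(u)\Big|=O(n^{-1/2}).
\]
\end{maincor}

When the variances differ, the exponent $1+\delta/2$ in (c) cannot be lowered.

\begin{mainprop}\label{prop:sharp2}
Let $0<\delta\le1$ and $1\le p<1+\delta/2$. There are a mostly contracting random map with $\E N^p<\infty$ and $r=2$, and a bounded centered potential with $\sigma_1,\sigma_2>0$, for which \eqref{eq:BE} fails.
\end{mainprop}

We compare these statements with earlier work under polynomial moments. Alsmeyer and Fuh \cite{AF} obtained rates of convergence for maps that contract globally in logarithmic mean, using the random walk of the logarithms of the Lipschitz constants. A related walk is used below. For strongly irreducible proximal matrix products, Benoist and Quint \cite{BQ} solved the Poisson equation and proved the central limit theorem under a second moment. Cuny, Dedecker and Jan \cite{CDJ} proved weighted summability estimates in that setting, which are the closest precedent of Theorem~\ref{thm:A}.

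For the same matrix products, the rate $n^{-1/2}$ was obtained under a fourth moment in \cite{CDMP}. Recently Cai, Shao, Xiao and Zhang \cite{CSXZ} reached the rate $n^{-\delta/2}$ under a moment of order $2+\delta$, by Stein's method. That moment controls both $M$ and $N$, whereas Corollary~\ref{cor:obs} uses only $\E N<\infty$. Jirak's general theorem \cite[Thm.~2.18]{Jir} gives the rate $n^{-1/2}$ for stationary Bernoulli shifts whose $L^3$ dependence coefficients satisfy $\sum_k k^{1/2}\sup_{l\ge k}\theta_l<\infty$. Here no such decay is assumed, and distant orbits need not synchronize.

\subsection{Locally constant linear cocycles}

Let $A^n=A(\omega_{n-1})\cdots A(\omega_0)$ be a product of independent identically distributed matrices in $\mathrm{GL}(m,\R)$, $m\ge2$, with Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$. Put $\Lambda=\log\max\{\|A\|,\|A^{-1}\|\}$. Recall that $A$ is \emph{quasi-irreducible} if its restriction to every non-zero invariant subspace has top exponent $\lambda_1$.

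\begin{maincor}\label{cor:lin}
Assume that $\E\Lambda^2<\infty$, $\lambda_1>\lambda_2$ and $A$ is quasi-irreducible. Let $x$ range over unit vectors.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Both $\log\|A^nx\|-n\lambda_1$ and $\log\|A^n\|-n\lambda_1$ satisfy the central limit theorem, with a common variance $\sigma^2$. If $\sigma>0$ and $\E\Lambda^{2+\delta}<\infty$, $0<\delta\le1$, the rate is $O(n^{-\delta/2})$, uniformly in $x$.
\item If the potential $\log\|Ax\|-\lambda_1$ is non-arithmetic, then $\log\|A^nx\|-n\lambda_1$ satisfies the local limit theorem, uniformly in $x$. This is the case when $A$ is strongly irreducible and proximal.
\end{enumerate}
\end{maincor}

Item (i) answers the question on polynomial moments of \cite[\S1.10.1]{BM} for these two theorems and quasi-irreducible cocycles. Its strongly irreducible case is due to \cite{BQ,CSXZ}. The local limit theorem was proved by Le Page \cite{LP} under an exponential moment (see also \cite{BM2}), and by Dinh, Kaufmann and Wu \cite{DKW} under a second moment in $\mathrm{SL}(2,\mathbb C)$. We know of no earlier proof under a second moment in general dimension. We do not treat cocycles that fail to be quasi-irreducible, nor the exact large deviation rates and the stability results of \cite{BM}.

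\subsection*{Organization of the paper}

In \S\ref{s:local} we prove a uniform form of local contraction and derive a Lasota--Yorke inequality of convolution type. Theorem~\ref{thm:A} is proved in \S\ref{s:A}. Items (a), (b) and (d) of Theorem~\ref{thm:B} are proved in \S\ref{s:clt}, and item (c) in \S\ref{s:BE}. The examples and the linear cocycles are in \S\ref{s:ex}. Appendix~\ref{s:app} states the classical results that we use.

\section{Uniform local contraction}\label{s:local}

We write $x_k=f^k_\omega(x)$ and $y_k=f^k_\omega(y)$, and let $\F_k$ be generated by $\omega_0,\dots,\omega_{k-1}$. For a function $Y$ of $\omega_0$, $Y_k$ is the same function of $\omega_{k-1}$. We put $\DD=\{1,2,4,\dots\}$. Constants $C$ may change from line to line. Shifting and grouping the terms of $|g|_{(p)}$ gives, for $c>0$ and a Lipschitz map $F:X\to X$,
\begin{equation}\label{eq:dini}
\sum_{k\ge0}(k+1)^{p-1}\osc(g,e^{-ck})\le C_{c,p}|g|_{(p)},\qquad |g\circ F|_{(p)}\le C_p(1+\log^+\Lip F)^p|g|_{(p)} .
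\end{equation}

Call $f$ \emph{normalized} if $\E N<\infty$ and $\sup_x\E\log Lf_\omega(x)<0$. If $f$ is mostly contracting, then $f^\ell$, viewed as a random map with alphabet $T^\ell$, is normalized for all large $\ell$ \cite[Thm.~3.2.1]{BM}. Moment conditions on $N$ pass to $f^\ell$, because $\log^+\Lip(f^\ell_\omega)\le N_1+\dots+N_\ell$. In this section $f$ is normalized.

\subsection{The separation time}

\begin{prop}\label{prop:tau}
There are $c,h_0>0$ and, for every $h\ge h_0$, numbers $\kappa_k=\kappa_k(h)$, $k\ge1$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Whenever $d(x,y)\le\varepsilon_h:=e^{-3h}$, there is a stopping time $\tau=\tau_{x,y}\in\{1,2,\dots,\infty\}$ such that
\[
d(x_k,y_k)\le e^{-h-ck}\ \text{ for }0\le k<\tau,\qquad \PP(\tau=k)\le\kappa_k\ \text{ for }k\ge1 .
\]
\item If $p\ge1$ and $\E N^p<\infty$, then $\sum_kk^{p-1}\kappa_k$ is finite and tends to $0$ as $h\to\infty$.
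\end{enumerate}
\end{prop}

\begin{proof}
By monotone convergence and compactness, there are $a>0$ and a finite cover of $X$ by open balls $B_j$ with $\E\log\Lip(f_\omega|_{B_j})\le-2a$. Choose $R$ so large that
\[
Y=(N-R)^+-a\qquad\text{has negative mean, say }\E Y=-3c .
\]
The variable $Z^{(j)}=\log\Lip(f_\omega|_{B_j})-Y$ is at most $R+a$ and has mean at most $-a$. Since $(e^{\alpha z}-1)/\alpha$ decreases to $z$ as $\alpha\downarrow0$, there is $\alpha>0$ with $\E e^{\alpha Z^{(j)}}\le1$ for every $j$. Take $e^{-h_0}$ smaller than a Lebesgue number of the cover. Then
\begin{equation}\label{eq:super}
\E\big[e^{-\alpha Y_1}d(x_1,y_1)^\alpha\big]\le d(x,y)^\alpha\qquad\text{if }d(x,y)\le e^{-h_0}.
\end{equation}
This is the small-exponent argument of \cite[\S3.3]{BM}, applied after the heavy tail has been moved into $Y$.

Let $W_k=Y_1+\dots+Y_k$ and define
\[
\theta=\inf\{k\ge1:W_k>h-2ck\},\qquad \tau=\theta\wedge\inf\{k:d(x_k,y_k)>e^{-h-ck}\}.
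\]
The time $\theta$ does not depend on $x,y$. Iterating \eqref{eq:super} gives $\E[e^{-\alpha W_k}d(x_k,y_k)^\alpha;\tau\ge k]\le e^{-3\alpha h}$. On $\{\tau=k<\theta\}$ we have $e^{-W_k}d(x_k,y_k)\ge e^{-2h+ck}$. Hence
\begin{equation}\label{eq:early}
\PP(\tau=k<\theta)\le e^{-\alpha(h+ck)},
\end{equation}
and (i) holds with $\kappa_k=\PP(\theta=k)+e^{-\alpha(h+ck)}$.

The walk $W'_k=W_k+3ck$ is centered, and
\begin{equation}\label{eq:theta}
\{K\le\theta<2K\}\subset\Big\{\max_{k\le2K}W_k'>cK\Big\}.
\end{equation}
If $\E N^p<\infty$, Lemma~\ref{lem:BK} gives
\begin{equation}\label{eq:pi}
\sum_{K\in\DD}K^{p-1}\pi_K<\infty,\qquad\text{where }\pi_K=\PP\Big(\max_{k\le2K}W'_k>cK/3\Big).
\end{equation}
Now $\sum_kk^{p-1}\PP(\theta=k)\le\sum_{K\in\DD}(2K)^{p-1}\min\{\pi_K,\PP(\theta<\infty)\}$. By the strong law of large numbers, $\PP(\theta<\infty)\to0$ as $h\to\infty$. Dominated convergence yields (ii).
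\end{proof}

\subsection{A Lasota--Yorke inequality of convolution type}

Let $\xi$ be a potential, possibly zero. For $h\ge h_0$ and $k\ge0$, define
\[
D_k(g)=\sup_{d(x,y)\le\varepsilon_h}\E\big[|g(x_k)-g(y_k)|;\ \tau_{x,y}>k\big],\qquad \Delta_k=\E\osc(\xi_\omega,e^{-h-ck}).
\]
Each $D_k$ is a seminorm, $D_0(g)=\osc(g,\varepsilon_h)$, and $D_k(g)\le\osc(g,e^{-h-ck})$. By \eqref{eq:dini} and dominated convergence, $\sum_k\Delta_k$ is finite and tends to $0$ as $h\to\infty$.

\begin{lem}
For $g\in C(X)$, $t\in\R$ and $k,n\ge0$,
\begin{align}
D_k(P_tg)&\le D_{k+1}(g)+\kappa_{k+1}\osc g+|t|\Delta_k\|g\|,\label{eq:step}\\
\osc(P_t^ng,\varepsilon_h)&\le D_n(g)+\sum_{k=1}^n\big(2\kappa_k+|t|\Delta_{k-1}\big)\|P_t^{n-k}g\|.\label{eq:LY}
\end{align}
\end{lem}

\begin{proof}
On the event $\{\tau>k\}\in\F_k$,
\[
|P_tg(x_k)-P_tg(y_k)|\le\E\big[|g(x_{k+1})-g(y_{k+1})|\,\big|\,\F_k\big]+|t|\Delta_k\|g\| .
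\]
Integrate over this event and split it into $\{\tau>k+1\}$ and $\{\tau=k+1\}$. This gives \eqref{eq:step}, and \eqref{eq:LY} follows by iteration from $k=0$.
\end{proof}

\section{Summability of the annealed Koopman operator}\label{s:A}

\subsection{Peripheral spectrum}

\begin{lem}\label{lem:ap}
Let $f$ be normalized. If $P_t$ has no eigenvalue of modulus one, then $P_t^ng\to0$ for all $g\in C(X)$. For some $q\ge1$, the sequence $P^{qn}$ converges strongly to a finite-rank projection.
\end{lem}

\begin{proof}
Fix $t$. By \eqref{eq:LY},
\begin{equation}\label{eq:equi}
\osc(P_t^ng,\varepsilon_h)\le\osc(g,e^{-h-cn})+b(h)\|g\|,\qquad\text{where }b(h)\to0\text{ as }h\to\infty.
\end{equation}
So all orbits of $P_t$ are relatively compact, and Lemma~\ref{lem:JdLG} gives a splitting $C(X)=E_0\oplus E_1$. This proves the first assertion.

Let $t=0$. A finite sum $g$ of eigenfunctions with eigenvalues of modulus one is the limit of $P^{n_j}g$ for some $n_j\to\infty$. Thus $\osc(g,\varepsilon_h)\le b(h)\|g\|$ on $E_1$, by \eqref{eq:equi}. The unit ball of $E_1$ is therefore compact, and $\dim E_1<\infty$.

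Suppose that $Pg=\zeta g$ and $|\zeta|=\|g\|=|g(x)|=1$. Then $g(x_n)=\zeta^ng(x)$ almost surely, so $P^n(g^k)(x)=\zeta^{kn}g(x)^k$ for every $k\ge1$. The left side equals $\sum_\lambda c_\lambda\lambda^n+o(1)$, where $\lambda$ runs over the eigenvalues of $P|_{E_1}$. Hence every $\zeta^k$ is one of these finitely many eigenvalues, and $\zeta$ is a root of unity. It follows that some power of $P$ is the identity on $E_1$.
\end{proof}

Call $f$ \emph{reduced} if it is normalized and $P^n$ converges strongly. By Lemma~\ref{lem:ap}, every mostly contracting map has a reduced iterate.

Let $f$ be reduced and $\Pi=\lim P^n$. Decomposing the stationary measure $\Pi^*\delta_x$ into the ergodic ones, which are linearly independent and fixed by $\Pi^*$, we get
\[
\Pi g=\sum_{i=1}^r\mu_i(g)g_i,\qquad Pg_i=g_i\ge0,\qquad \sum_ig_i=1,\qquad g_i=1\text{ on }\supp\mu_i .
\]

Given $\varepsilon>0$, fix a finite continuous partition of unity $(\chi_j)$, with $\chi_j$ supported within distance $\varepsilon$ of a point $z_j$. Then $\|g-\sum_jg(z_j)\chi_j\|\le\osc(g,\varepsilon)$. So every bounded operator $B$ on $C(X)$ satisfies
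\begin{equation}\label{eq:PU}
\|Bg\|\le\|B\|\osc(g,\varepsilon)+\|g\|\sum_j\|B\chi_j\| .
\end{equation}
Taking $B=P^m-\Pi$ with $m=m(\varepsilon)$ large, we obtain
\begin{equation}\label{eq:approx}
\|P^mg-\Pi g\|\le2\osc(g,\varepsilon)+\tfrac18\|g\| .
\end{equation}
Since $\|P^mg-g\|\le m\|Pg-g\|$, it follows that, for all $g\in C(X)$,
\begin{equation}\label{eq:rigid}
\|g\|\le2\max_i|\mu_i(g)|+2m\|Pg-g\|+4\osc(g,\varepsilon).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}

The first inequality is the case $p=1$ of the second. Since $\|P^ng\|$ is non-increasing, we may replace $f$ by a reduced iterate. Choose $h$ with $\sum_k(2k)^{p-1}\kappa_k\le1/32$, and let $m=m(\varepsilon_h)$. For $g\in\ker\Pi$ put $b_n=\|P^ng\|$. Applying \eqref{eq:approx} to $P^ng$, and then \eqref{eq:LY}, we get
\[
b_{n+m}\le2D_n(g)+4\sum_{k=1}^n\kappa_kb_{n-k}+\tfrac18b_n .
\]
Let $w(n)=(1+\eta n)^{p-1}$, with $\eta\in(0,1]$ so small that $w(m)\le2$. Then $w(n+k)\le w(n)w(k)$ and $\sum_kw(k)\kappa_k\le1/32$. Every partial sum $\Sigma=\sum_{n\le L}w(n)b_n$ thus satisfies
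\[
\Sigma\le2m\|g\|+2\sum_{n\le L}w(n)b_{n+m}\le2m\|g\|+4\sum_{n\ge0}w(n)D_n(g)+\tfrac12\Sigma .
\]
By \eqref{eq:dini}, $\Sigma\le C\|g\|_{(p)}$. As $w(n)\ge\eta^{p-1}(n+1)^{p-1}$, the theorem follows. \qed

\section{Central and local limit theorems}\label{s:clt}

Let $\xi$ be a centered potential with $\E M^2<\infty$. Omitting $t$ from the notation, we write
\[
u_n(x)=P_t^n1(x)=\E e^{itS_n(x)},\qquad \rho_i=e^{-\sigma_i^2t^2/2},\qquad \mathcal E_n=u_n-\sum_i\rho_i^ng_i .
\]
We shall often use $\|P_t-P\|\le|t|\,\E M$.

\subsection{Martingale decomposition and reduction}\label{ss:red}

Suppose first that $f$ is reduced. The function $\phi=\E\xi_\omega$ is Dini and $\Pi\phi=0$. By Theorem~\ref{thm:A}, the numbers $\beta_k=\|P^k\phi\|$ are summable. Hence the functions $H_n=\E S_n=\sum_{k<n}P^k\phi$ converge uniformly to a solution $\psi$ of $\psi-P\psi=\phi$. As in Gordin's method \cite{Gor},
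\begin{equation}\label{eq:mart}
S_n(x)+\psi(x_n)-\psi(x)
\end{equation}
is a martingale. Its $k$-th increment is bounded by $M_k+2\|\psi\|$, so Doob's inequality gives
\begin{equation}\label{eq:doob}
\sup_x\E\max_{k\le n}S_k(x)^2\le Cn .
\end{equation}
Under $\PP\times\mu_i$ the increments are stationary and ergodic. Therefore $\sigma_i^2$ exists and equals their variance, and by Lemma~\ref{lem:BI}
\begin{equation}\label{eq:statclt}
S_n/\sqrt n\to\mathcal N(0,\sigma_i^2)\quad\text{in law under }\PP\times\mu_i .
\end{equation}
If $\sigma_i=0$, then $|S_n|\le2\|\psi\|$ almost surely for $\PP\times\mu_i$, so $u_n\not\to0$ for small $t$. By Lemma~\ref{lem:ap}, a non-arithmetic potential thus has all $\sigma_i>0$.

In general, take a reduced iterate $f^\ell$. By \eqref{eq:dini} and independence, $S_\ell$ is a potential for $f^\ell$, with the same moment conditions as $\xi$. Its twisted operator is $P_t^\ell$, so non-arithmeticity is preserved. If $\nu$ is an ergodic stationary measure of $f^\ell$, then $\frac1\ell\sum_{j<\ell}P^{*j}\nu$ is one of the $\mu_i$. In particular $S_\ell$ is centered. The limit of $\frac1n\int\E S_n^2\,d\nu$ is unchanged when $\nu$ is replaced by $P^{*j}\nu$, because $(S_{n+j}-S_j)-S_n$ is bounded in $L^2$. So $\sigma_i^2$ exists, and $S_\ell$ has asymptotic variance $\ell\sigma_i^2$ at $\nu$. Finally, $g_i$ is the sum of the weights $g_\nu$ over the measures $\nu$ that correspond to $\mu_i$.

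It follows that the function $\mathcal E_k$ of $(f^\ell,S_\ell)$ is the function $\mathcal E_{\ell k}$ of $(f,\xi)$. Since $u_{\ell k+j}=P_t^ju_{\ell k}$ and $Pg_i=g_i$, for $0\le j<\ell$ and $|t|\le1$ we have
\begin{equation}\label{eq:transfer}
\|\mathcal E_{\ell k+j}\|\le\|\mathcal E_{\ell k}\|+C|t|\max_i\rho_i^{\ell k}.
\end{equation}
Items (a)--(c) will be deduced from the estimates \eqref{eq:conv}, \eqref{eq:decay} and \eqref{eq:main}. These pass from $f^\ell$ to $f$, by \eqref{eq:transfer} and because $\|u_n\|$ is non-increasing. Item (d) passes as well, since $S_{\ell k+j}-S_{\ell k}$ is then bounded.

\emph{Until the end of \S\ref{s:BE}, we assume that $f$ is reduced.}

\subsection{Convergence and summability of the twisted operators}

\begin{prop}\label{prop:clt}
Let $g\in C(X)$. If $n\to\infty$ and $t\sqrt n\to s\in\R$, then $P_t^ng$ converges uniformly to $G=\sum_ie^{-\sigma_i^2s^2/2}\mu_i(g)g_i$.
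\end{prop}

\begin{proof}
We apply \eqref{eq:rigid} to $v=P_t^ng-G$. For fixed $l$,
\[
\|Pv-v\|\le C|t|\|g\|+\|P_t^{l+1}g-P_t^lg\|\longrightarrow\|P^{l+1}g-P^lg\| .
\]
Letting $l\to\infty$ shows that $\|Pv-v\|\to0$. By stationarity,
\[
|\mu_i(P_t^ng)-\mu_i(g)\mu_i(u_{n-l})|\le Cl|t|\|g\|+\mu_i\big(|P^lg-\mu_i(g)|\big),
\]
and the last term tends to $0$ as $l\to\infty$. With \eqref{eq:statclt}, this gives $\mu_i(v)\to0$. By \eqref{eq:rigid} and \eqref{eq:LY},
\[
\limsup\|v\|\le4\Big(\osc(g,e^{-h})+2\|g\|\sum_k\kappa_k+\osc(G,\varepsilon_h)\Big).
\]
Now let $h\to\infty$.
\end{proof}

\begin{prop}\label{prop:res}
Assume that all $\sigma_i$ are positive. There are $h$, $t_0\in(0,1]$ and $C$ such that
\begin{equation}\label{eq:res}
\sum_{n\ge0}\|P_t^ng\|\le Ct^{-2}\|g\|+2\sum_{k\ge0}D_k(g)\qquad\text{for }g\in C(X),\ 0<|t|\le t_0 .
\end{equation}
If $\xi$ is non-arithmetic, this holds for any $t_0>0$, with $h$ and $C$ depending on $t_0$.
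\end{prop}

\begin{proof}
Fix $t_1\ge1$, choose $h$ with $\sum_k(2\kappa_k+t_1\Delta_{k-1})\le1/4$, and take the partition of unity for $\varepsilon_h$. By Proposition~\ref{prop:clt}, if $s$ is a large constant and $|t|$ is small, then $m=\lceil s^2t^{-2}\rceil$ satisfies
\begin{equation}\label{eq:m}
\sum_j\|P_t^m\chi_j\|\le1/4 .
\end{equation}
If $\xi$ is non-arithmetic, the left side decreases to $0$ as $m\to\infty$ for each $t\ne0$, and it is continuous in $t$. So a single $m$ works on any compact subset of $\R\setminus\{0\}$. In this case \eqref{eq:m} holds with some $m\le Ct^{-2}$ for all $0<|t|\le t_1$.

Put $b_n=\|P_t^ng\|$. By \eqref{eq:PU} with $B=P_t^m$, and by \eqref{eq:LY},
\[
b_{n+m}\le D_n(g)+\sum_{k=1}^n(2\kappa_k+t_1\Delta_{k-1})b_{n-k}+\tfrac14b_n .
\]
Thus every partial sum $\Sigma$ of $\sum_nb_n$ satisfies $\Sigma\le m\|g\|+\sum_nD_n(g)+\Sigma/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}, items (a), (b) and (d)}

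Proposition~\ref{prop:clt} with $g=1$ gives
\begin{equation}\label{eq:conv}
\|\mathcal E_n\|\to0\qquad\text{for }t=s/\sqrt n,\ s\text{ fixed},
\end{equation}
which proves (a). Item (d) is Azuma's inequality for the martingale \eqref{eq:mart}.

Under the assumptions of Proposition~\ref{prop:res}, the choice $g=1$ and monotonicity give
\begin{equation}\label{eq:decay}
\sum_n\|u_n\|\le Ct^{-2},\qquad \|u_n\|\le\frac{C}{1+nt^2}\qquad\text{for }0<|t|\le t_0 .
\end{equation}
Let $\xi$ be non-arithmetic, so that $t_0$ is arbitrary. Let $F$ be continuous and integrable on $\R$, with compactly supported Fourier transform $\hat F(t)=\int e^{-itu}F(u)\,du$. Then
\[
\sqrt n\,\E F(S_n(x)-z)=\frac1{2\pi}\int\hat F(s/\sqrt n)\,e^{-isz/\sqrt n}\,\E e^{isS_n(x)/\sqrt n}\,ds .
\]
By \eqref{eq:decay}, the integrand is bounded by $C/(1+s^2)$. By \eqref{eq:conv}, the right side equals
\[
\hat F(0)\sum_i\frac{g_i(x)}{\sigma_i\sqrt{2\pi}}e^{-z^2/(2n\sigma_i^2)}+o(1),
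\]
uniformly in $x$ and $z$. Item (b) now follows from Lemma~\ref{lem:Fourier}(ii). \qed

\section{The Berry--Esseen theorem}\label{s:BE}

We assume the hypotheses of Theorem~\ref{thm:B}(c) and prove that
\begin{equation}\label{eq:main}
\|\mathcal E_n\|\le\frac{C|t|^\delta}{1+nt^2}\qquad\text{for }n\ge0,\ |t|\le t_0 .
\end{equation}
The range $nt^2=O(1)$ rests on an estimate of the variance and a doubling argument. Proposition~\ref{prop:res} then extends the bound to all times.

Call a non-negative sequence $(a_n)$ \emph{negligible} if $\sum_{n\in\DD}n^{\delta/2-1}a_n<\infty$. Exchanging the order of summation shows the following.
\begin{itemize}
\item If $(a_n)$ is negligible, so are $\sum_{K\in\DD,\,K\le n}a_K$ and $\sum_{j\ge0}2^{-j}a_{2^jn}$.
\item If $b_k\ge0$ and $\sum_{k}b_k<\infty$, then $\sum_{k\le2n}\sqrt{k+1}\,b_k$ is negligible.
\end{itemize}
In particular, the non-decreasing sequence $\gamma_n=\sum_{k\le2n}\sqrt{k+1}\,\beta_k$ is negligible.

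\subsection{Preliminary lemmas}

\begin{lem}\label{lem:decor}
Let $n\ge1$ and let $F:\R\to\mathbb C$ be a $C^1$ function with $|F(0)|\le Bn$ and $|F'(s)|\le B(\sqrt n+|s|)$. Then, for $g\in C(X)$ and $x\in X$,
\[
|\E[F(S_n(x))g(x_n)]|\le CB\sqrt n\sum_{k=0}^n\frac{\|P^kg\|}{\sqrt{k+1}} .
\]
If $g=H_m$ with $m\le n$, the right side is at most $CB\sqrt n\,\gamma_n$.
\end{lem}

\begin{proof}
Let $0=k_0<\dots<k_J=n$ consist of $0$, $n$ and the elements of $\DD$ below $n$. Write
\[
F(S_n)=F(0)+\sum_{j<J}\big(F(S_{n-k_j})-F(S_{n-k_{j+1}})\big).
\]
The $j$-th difference is $\F_{n-k_j}$-measurable. By \eqref{eq:doob} and the Cauchy--Schwarz inequality, its $L^1$ norm is at most $CB\sqrt n\sqrt{k_j+1}$. Conditioning on $\F_{n-k_j}$ gives the bound $CB\sqrt n\sum_{j\le J}\sqrt{k_j+1}\,\|P^{k_j}g\|$. The first assertion follows, since $\|P^kg\|$ is non-increasing. For the second, use $\|P^kH_m\|\le\sum_{l=k}^{2n}\beta_l$.
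\end{proof}

The next lemma controls the size of the sums at the separation time.

\begin{lem}\label{lem:stop}
Fix $h\ge h_0$ and put
\[
\eta_K=\sup_{d(x,y)\le\varepsilon_h}\E\Big[1+\frac{|S_\tau(x)|+|S_\tau(y)|}{\sqrt K};\ K\le\tau<2K\Big].
\]
If $s\ge0$, $\E N^{1+s}<\infty$ and $\E M^{2+2s}<\infty$, then $\sum_{K\in\DD}K^s\eta_K<\infty$.
\end{lem}

\begin{proof}
We keep the notation of the proof of Proposition~\ref{prop:tau}, and set $Y'=Y+3c$ and
\[
U=1+K^{-1/2}\max_{k\le2K}\big(|S_k(x)|+|S_k(y)|\big).
\]
By \eqref{eq:doob}, $\E U^2\le C$. Split each sum into its terms before, at and after step $i$, and apply \eqref{eq:doob} to the two outer parts. This gives $\E[U\mid\omega_{i-1}]\le C+2K^{-1/2}M_i$.

By \eqref{eq:theta}, $\{K\le\tau<2K\}$ is covered by the three events
\[
E_1=\{K\le\tau<\theta\},\qquad E_2=\bigcup_{i\le2K}\{Y_i'>cK/3\},\qquad E_3=\Big\{\max_{k\le2K}W'_k>cK\Big\}\setminus E_2 .
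\]
We have $\PP(E_1)\le Ce^{-\alpha cK}$ by \eqref{eq:early}. On $E_3$, the walk $W'$ is at most $2cK/3$ when it first exceeds $cK/3$, and it later gains more than $cK/3$. By the strong Markov property, $\PP(E_3)\le\pi_K^2$; this is Hoffmann-J{\o}rgensen's argument. Using Cauchy--Schwarz on $E_1$ and $E_3$, and conditioning on $\omega_{i-1}$ for $E_2$, we find
\[
\eta_K\le Ce^{-\alpha cK/2}+C\pi_K+CK\,\PP(Y'>cK/3)+C\sqrt K\,\E[M;Y'>cK/3].
\]
Multiply by $K^s$ and sum over $\DD$. The first two series converge, by \eqref{eq:pi}. The other two are bounded by multiples of $\E(1+N)^{1+s}$ and $\E[M(1+N)^{1/2+s}]$. The latter is finite by H\"older's inequality with exponents $2+2s$ and $(2+2s)/(1+2s)$.
\end{proof}

We shall also use the variables $O_j=\osc(\xi_{\omega_{j-1}},e^{-c(j-1)})$, $j\ge1$. On $\{\tau\ge j\}$, the $j$-th summands of $S_n(x)$ and $S_n(y)$ differ by at most $O_j$. Moreover, $O_j$ is independent of $\F_{j-1}$ and $\sum_j\E O_j<\infty$.

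\subsection{The variance}

Suppose that all $\sigma_i$ equal $\sigma$. Put $V_n(x)=\E S_n(x)^2-n\sigma^2$ and $V_n^*=\max_{k\le n}\|V_k\|$. The Markov property gives
\begin{equation}\label{eq:cocycle}
H_{n+m}=H_n+P^nH_m,\qquad V_{n+m}(x)=V_n(x)+P^nV_m(x)+2\E[S_n(x)H_m(x_n)].
\end{equation}

\begin{prop}\label{prop:var}
If all $\sigma_i$ are equal, then $(V_n^*)$ is negligible.
\end{prop}

\begin{proof}
Fix $h$ with $\sum_k\kappa_k\le1/16$. For $1\le k\le n$, we estimate the three terms of \eqref{eq:rigid} with $g=V_k$ and $\varepsilon=\varepsilon_h$.

\emph{The means.} Apply Lemma~\ref{lem:decor} at time $k$, with $F(s)=s$ and $B=k^{-1/2}$. By \eqref{eq:cocycle}, $|\mu_i(V_{2k})-2\mu_i(V_k)|\le C\gamma_k$. Since $\mu_i(V_l)/l\to0$, iteration yields
\[
|\mu_i(V_k)|\le C\sum_{j\ge0}2^{-j}\gamma_{2^jk}\le C\sum_{j\ge0}2^{-j}\gamma_{2^jn},
\]
which is negligible.

\emph{Almost invariance.} By \eqref{eq:cocycle}, $\|V_{k+1}-PV_k\|\le C$. By \eqref{eq:cocycle} and Lemma~\ref{lem:decor} with $g=\phi$, $\|V_{k+1}-V_k\|\le C$. Hence $\|PV_k-V_k\|\le C$.

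\emph{The oscillation.} Let $d(x,y)\le\varepsilon_h$ and $\bar\tau=\tau\wedge k$. By the strong Markov property,
\[
V_k(x)=\E\big[S_{\bar\tau}(x)^2-\bar\tau\sigma^2+2S_{\bar\tau}(x)H_{k-\bar\tau}(x_{\bar\tau})+V_{k-\bar\tau}(x_{\bar\tau})\big],
\]
and likewise for $y$. The last two terms vanish unless $\tau<k$. Therefore
\begin{equation}\label{eq:Vosc}
|V_k(x)-V_k(y)|\le\big|\E[S_{\bar\tau}(x)^2-S_{\bar\tau}(y)^2]\big|+C\sum_{K\in\DD,\,K\le n}\sqrt K\,\eta_K+\tfrac18V_n^* .
\end{equation}
The middle term is negligible, by Lemma~\ref{lem:stop} with $s=0$.

For the first term, put $Z_j=S_j(x)+S_j(y)$ and write $S_{\bar\tau}(x)-S_{\bar\tau}(y)=\sum_{j\le k}\partial_j$. Here $\partial_j$ is $\F_j$-measurable, vanishes on $\{\tau<j\}$, and satisfies $|\partial_j|\le O_j$. Optional stopping for \eqref{eq:mart} gives, on $\{\tau\ge j\}$,
\[
|\E[Z_{\bar\tau}\mid\F_j]|\le|Z_j|+C\le|Z_{j-1}|+2M_j+C .
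\]
By independence and \eqref{eq:doob}, the first term of \eqref{eq:Vosc} is thus at most
\[
\sum_{j\le k}|\E[\partial_jZ_{\bar\tau}]|\le C\sum_{j\le n}\sqrt j\,\E O_j+2\sum_{j\le n}\E[M_jO_j].
\]
The first sum on the right is negligible. With $J=|\xi_\omega|_{(1)}$, the second is at most $C\,\E[M\min\{nM,J\}]$, by \eqref{eq:dini}. This is negligible too, because
\[
\sum_{n\in\DD}n^{\delta/2-1}M\min\{nM,J\}\le CM^{2-\delta/2}J^{\delta/2}\le C\big(M^{(4-\delta)/(2-\delta)}+J\big)
\]
and $(4-\delta)/(2-\delta)\le2+\delta$.

Now \eqref{eq:rigid} gives $V_n^*\le a_n+\frac12V_n^*$ with $(a_n)$ negligible.
\end{proof}

\subsection{Short times}

\begin{prop}\label{prop:short}
For every $L\ge1$ there is $C$ such that $\|\mathcal E_n\|\le C|t|^\delta$ whenever $|t|\le1$ and $nt^2\le L$.
\end{prop}

\begin{proof}
\emph{Equal variances.} Let $\rho=e^{-\sigma^2t^2/2}$ and
\[
e_n=u_n-\rho^n\big(1+itH_n-\tfrac12t^2V_n\big).
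\]
Taylor's formula gives $\|e_1\|\le C|t|^{2+\delta}$. Let $n\in\DD$, $nt^2\le L$ and $1\le m\le n$, and put $F(s)=e^{its}-\rho^n(1+its)$. From $u_{n+m}=P_t^nu_m$ and \eqref{eq:cocycle} we obtain the identity
\[
e_{n+m}=P_t^ne_m+\rho^me_n+it\rho^m\,\E[F(S_n)H_m(x_n)]-\tfrac12t^2\rho^m\,\E[(e^{itS_n}-\rho^n)V_m(x_n)].
\]
Since $F(0)=1-\rho^n$ and $F'(s)=it(e^{its}-\rho^n)$, Lemma~\ref{lem:decor} applies with $B=Ct^2$. Also $\E|e^{itS_n}-\rho^n|\le C|t|\sqrt n$. So the last two terms are bounded by $C|t|^3\sqrt n(\gamma_n+V_n^*)$. As $|t|^{1-\delta}\sqrt n\le Cn^{\delta/2}$, we get
\[
\|e_{n+m}\|\le\|e_n\|+\|e_m\|+n|t|^{2+\delta}a_n,\qquad a_n=Cn^{\delta/2-1}(\gamma_n+V_n^*).
\]
By Proposition~\ref{prop:var}, $\sum_{n\in\DD}a_n<\infty$. Taking $m=n$ and dividing by $2n$, we deduce that $\|e_n\|\le Cn|t|^{2+\delta}$ for $n\in\DD$ with $nt^2\le L$. Binary expansion extends this to all $n$ with $nt^2\le L$. Since $V_n^*\le Cn^{1-\delta/2}$,
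\[
\|u_n-\rho^n\|\le C\big(n|t|^{2+\delta}+|t|+t^2n^{1-\delta/2}\big)\le C|t|^\delta .
\]

\emph{The case $\E N^{1+\delta/2}<\infty$.} We apply \eqref{eq:rigid} to $\mathcal E_n$, with $\sum_k\kappa_k\le1/16$. The restriction of $f$ to the invariant set $\supp\mu_i$ is reduced and uniquely ergodic. The first case therefore gives $|\mu_i(\mathcal E_n)|\le C|t|^\delta$. Next,
\[
\|P\mathcal E_n-\mathcal E_n\|=\|Pu_n-u_n\|\le\|P-P_t\|+\|u_1-1\|\le C|t| .
\]

Let $d(x,y)\le\varepsilon_h$. By the strong Markov property,
\[
u_n(x)=\E[e^{itS_n(x)};\tau>n]+\E[e^{itS_\tau(x)}u_{n-\tau}(x_\tau);\tau\le n],
\]
and likewise for $y$. The first terms for $x$ and $y$ differ by at most $|t|\sum_j\E O_j$. For $k\le n$ we have $\|u_n-u_{n-k}\|\le\|u_k-1\|\le C(|t|\sqrt k)^\delta$. Consequently,
\begin{align*}
|e^{itS_\tau(x)}u_{n-\tau}(x_\tau)-u_n(x_\tau)|&\le C|t|^\delta\big(|S_\tau(x)|^\delta+\tau^{\delta/2}\big)&&\text{on }\{\tau\le n\},\\
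|u_n(x_\tau)-u_n(y_\tau)|\le2\|u_n-1\|&\le C|t|^\delta\tau^{\delta/2}&&\text{on }\{n<\tau<\infty\}.
\end{align*}
By Lemma~\ref{lem:stop} with $s=\delta/2$ and the inequality $z^\delta\le1+z$, the expectation of $|S_\tau(x)|^\delta+|S_\tau(y)|^\delta+\tau^{\delta/2}$ on $\{\tau<\infty\}$ is at most $C\sum_{K\in\DD}K^{\delta/2}\eta_K<\infty$. Hence
\[
u_n(x)-u_n(y)=\E[u_n(x_\tau)-u_n(y_\tau);\tau<\infty]+O(|t|^\delta).
\]
Each $g_i$ satisfies this identity with no error term. Indeed, $g_i(x_k)-g_i(y_k)$ is a bounded martingale that tends to $0$ on $\{\tau=\infty\}$. Thus $\osc(\mathcal E_n,\varepsilon_h)\le\frac18\|\mathcal E_n\|+C|t|^\delta$, and \eqref{eq:rigid} concludes the proof.
\end{proof}

\subsection{Long times: proof of Theorem~\ref{thm:B}, item (c)}

Take $h$ and $t_0\le1$ from Proposition~\ref{prop:res}. For $0<|t|\le t_0$, let $K=\lceil t^{-2}\rceil$ and $z_i=\rho_i^K$. Then $0<z_i\le e^{-\sigma_i^2/2}<1$. Define
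\[
\prod_{i=1}^r(z-z_i)=\sum_{j=0}^rQ_jz^j,\qquad R=\sum_{j=0}^rQ_ju_{jK}.
\]
The coefficients satisfy $|Q_j|\le2^r$. They cancel the Gaussian terms, so that
\begin{equation}\label{eq:rec}
P_t^nR=\sum_{j=0}^rQ_j\mathcal E_{n+jK}\qquad\text{for all }n\ge0 .
\end{equation}
By Proposition~\ref{prop:short}, $\|R\|\le C|t|^\delta$.

Iterating \eqref{eq:step} down to $u_0=1$ and summing over $k$, we get
\[
\sum_{k\ge0}D_k(u_n)\le\Big(\max_{j\le n}\osc u_j\Big)\sum_{l\ge1}\min\{l,n\}\kappa_l+Cn|t| .
\]
For $n\le rK$, the right side is at most $CK|t|^\delta$. If the variances are equal, this holds because $\osc u_j\le C|t|^\delta$ by Proposition~\ref{prop:short}. If $\E N^{1+\delta/2}<\infty$, it holds because, by Proposition~\ref{prop:tau}(ii),
\[
\sum_l\min\{l,n\}\kappa_l\le n^{1-\delta/2}\sum_ll^{\delta/2}\kappa_l\le CK^{1-\delta/2}.
\]
Thus $\sum_kD_k(R)\le CK|t|^\delta$, and \eqref{eq:res} gives $\sum_n\|P_t^nR\|\le CK|t|^\delta$. Since the terms are non-increasing and $\|R\|\le C|t|^\delta$,
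\[
\|P_t^nR\|\le\frac{C|t|^\delta}{1+n/K}.
\]

Fix $0\le j<K$. Set $v^{(0)}_m=\mathcal E_{j+mK}$ and $v^{(i)}_m=v^{(i-1)}_{m+1}-z_iv^{(i-1)}_m$. By \eqref{eq:rec}, $\|v^{(r)}_m\|\le C|t|^\delta/(1+m)$. By Proposition~\ref{prop:short}, $\|v_0^{(i)}\|\le C|t|^\delta$ for all $i$. The formula
\[
v^{(i-1)}_m=z_i^mv_0^{(i-1)}+\sum_{l<m}z_i^{m-1-l}v_l^{(i)}
\]
and descending induction on $i$ give $\|v_m^{(0)}\|\le C|t|^\delta/(1+m)$. This is \eqref{eq:main}.

By Lemma~\ref{lem:Fourier}(i), the left side of \eqref{eq:BE} is at most
\[
C\int_0^{t_0}\frac{t^{\delta-1}}{1+nt^2}\,dt+\frac{C}{t_0\sqrt n}\le Cn^{-\delta/2}.
\]
The proof of Theorem~\ref{thm:B} is complete. \qed

\section{Examples and linear cocycles}\label{s:ex}

\subsection{Proof of Proposition~\ref{prop:sharp1}}

Let $f_\omega(x)=\min\{1,e^{Z}x\}$ on $[0,1]$, where $Z=Z(\omega_0)$. Then $\Lip(f_\omega)=e^Z$, so $f$ is mostly contracting. Almost surely all orbits tend to $0$, so $f$ is mingled and $\mu=\delta_0$.

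Take $g(x)=x$ and $b=2\E Z^-$, and start at $x=1$. By Markov's inequality, $x_{n-1}\ge\exp(-\sum_{k<n}Z_k^-)\ge e^{-bn}$ with probability at least $1/2$. If moreover $Z_n\ge bn$, then $x_n=1$. Hence $P^ng(1)\ge\frac12\PP(Z\ge bn)$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp2}}

Choose $p<p'<1+\delta/2$. Let $Z\ge-1$ be integer-valued, with $\E Z<0$ and $\PP(Z\ge k)\asymp k^{-p'}$ for $k\ge1$. On $X=\{0\}\cup\{e^{-j}:j\ge0\}$, put $f_\omega(1)=1$ and $f_\omega(x)=\min\{1,e^Zx\}$ for $x<1$. Then $\Lip(f_\omega)\le\max\{2,e^Z\}$, so $\E N^p<\infty$. Moreover $Lf_\omega(0)=e^Z$, and all other points are isolated. So $f$ is mostly contracting, with $\mu_1=\delta_0$ and $\mu_2=\delta_1$.

Let $\xi_\omega(x)=\epsilon\,(1+\mathbf 1_{\{x=1\}})$, where $\epsilon=\epsilon(\omega_0)$ is a uniform sign independent of $Z$. Then $\sigma_1=1$ and $\sigma_2=2$.

Start at $x=e^{-1}$ and let $\zeta$ be the hitting time of $1$. Since $\E Z<0$, we have $g_1(x)=\PP(\zeta=\infty)>0$. As $x_{k-1}\ge e^{-k}$, we also have $\PP(\zeta=k)\ge g_1(x)\PP(Z\ge k)$. Given $(Z_k)$, the summands of $S_n$ are independent, centered and bounded. Their total variance lies in $[n,4n]$, and equals $n$ if $\zeta\ge n$. The classical Berry--Esseen theorem gives
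\[
\PP(S_n\le\sqrt n)-g_1(x)\Phi(1)-g_2(x)\Phi(\tfrac12)\ge\big(\Phi(1)-\Phi(\tfrac12)\big)\PP(n\le\zeta<\infty)-Cn^{-1/2}.
\]
For large $n$ the right side exceeds a positive multiple of $n^{1-p'}$, so it is not $O(n^{-\delta/2})$. \qed

\subsection{Proof of Corollary~\ref{cor:lin}}

Let $X$ be the projective space with the angular distance, its points being represented by unit vectors, and let $f$ be the projective action. By \cite[Prop.~VI and \S5.2]{BM}, $f$ is mostly contracting with a unique stationary measure $\mu$, the function $\xi_\omega(x)=\log\|A(\omega_0)x\|-\lambda_1$ is centered, and $\frac1n\log\|A^nx\|\to\lambda_1$ almost surely for every $x$. We have
\[
M\le\Lambda+|\lambda_1|,\qquad \osc(\xi_\omega,\varepsilon)\le\min\{2\Lambda,\sqrt2\,e^{2\Lambda}\varepsilon\}.
\]
Hence $|\xi_\omega|_{(1)}\le C(1+\Lambda)^2$, and Theorem~\ref{thm:B} applies with $r=1$. It remains to treat the operator norm and the last assertion of (ii).

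\emph{The operator norm.} We have
\[
Lf^n_\omega(x)\le\frac{\|\wedge^2A^n\|}{\|A^nx\|^2},\qquad d(x_n,y_n)\le\frac{\|\wedge^2A^n\|}{\|A^nx\|\|A^ny\|}.
\]
So all Lyapunov exponents of the two-point motion $f_\omega\times f_\omega$ are at most $\lambda_2-\lambda_1<0$, and $d(x_n,y_n)\to0$ almost surely. The function $\varphi(x,y)=\E|\xi_\omega(x)-\xi_\omega(y)|$ is Dini, and $\E\varphi(x_n,y_n)\to0$ for all $x,y$. By Theorem~\ref{thm:A} for the two-point motion, the non-increasing sequence $b_k=\sup_{x,y}\E\varphi(x_k,y_k)$ is summable.

As in \cite{CDMP}, we average over directions. Let $\bar S_n=\int S_n(x)\,dx$, for the rotation-invariant probability. For a suitable unit vector $v$ we have $\|A^nx\|\ge\|A^n\||\langle x,v\rangle|$. Hence $\bar S_n$ differs from $\log\|A^n\|-n\lambda_1$ by at most a deterministic constant, and it suffices to prove (i) for $\bar S_n$.

Fix $y$ and put $T_k=\bar S_k+S_n(y)-S_k(y)$. Conditioning on $\F_k$ gives $|\E e^{itT_k}-\E e^{itT_{k-1}}|\le|t|b_{k-1}\|u_{n-k}\|$. Therefore
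\[
|\E e^{it\bar S_n}-u_n(y)|\le|t|\sum_{k=1}^nb_{k-1}\|u_{n-k}\|\le C|t| ,
\]
which proves the central limit theorem. If $\sigma>0$, split the sum at $k=n/2$ and use \eqref{eq:decay} and $b_k=O(1/k)$. The bound improves to $C|t|/(1+nt^2)$ for $|t|\le t_0$. Together with \eqref{eq:main} and Lemma~\ref{lem:Fourier}(i), this gives the rate $n^{-\delta/2}$.

\emph{Non-arithmeticity.} For strongly irreducible proximal cocycles this is classical \cite{GU}. We include an argument to show that no moment is involved. Let $\Gamma$ be the semigroup generated by the support of the law of $A$. Suppose that $P_tg=\zeta g$ with $t\neq0$ and $|\zeta|=\|g\|=1$. By the equality case of the triangle inequality, the closed set $X_0=\{|g|=1\}$ is $\Gamma$-invariant, and for each $B\in\Gamma$ the function $\|Bx\|^{it}g(Bx)/g(x)$ is constant on $X_0$. In particular $\mu(X_0)=1$.

By proximality, some sequence $B_n/\|B_n\|$ with $B_n\in\Gamma$ tends to a rank-one map $x\mapsto l(x)v$. So $|l(x)|^{it}/g(x)$ is constant on $X_0\setminus\ker l$. The same holds for $l'=l\circ B$ with $B\in\Gamma$, and by irreducibility we may take $l'$ not proportional to $l$. Then $|l/l'|^{it}$ is constant on $X_0$ outside two hyperplanes, so countably many hyperplanes cover $X_0$. Under strong irreducibility each of them is $\mu$-null \cite[Prop.~III.2.3]{BL}. This is a contradiction. \qed

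\appendix
\section{Classical lemmas}\label{s:app}

\begin{lem}[Jacobs--de Leeuw--Glicksberg {\cite[\S2.4]{Kre}}]\label{lem:JdLG}
Let $Q$ be a contraction of a complex Banach space $E$ whose orbits are relatively compact. Then $E=E_0\oplus E_1$, where $E_0=\{g:\|Q^ng\|\to0\}$ and $E_1$ is the closed span of the eigenvectors with eigenvalues of modulus one.
\end{lem}

\begin{lem}[Baum--Katz \cite{BK}, in the maximal form of {\cite[Ch.~6]{Gut}}]\label{lem:BK}
Let $(W_k)$ be a random walk whose steps are centered and in $L^p$, $p\ge1$. Then $\sum_nn^{p-2}\PP(\max_{k\le n}|W_k|>\epsilon n)<\infty$ for every $\epsilon>0$. Equivalently, $\sum_{K\in\DD}K^{p-1}\PP(\max_{k\le2K}|W_k|>\epsilon K)<\infty$ for every $\epsilon>0$.
\end{lem}

\begin{lem}[Billingsley--Ibragimov \cite{Bil}]\label{lem:BI}
If a martingale $(Z_n)$ has stationary ergodic increments of finite variance $\sigma^2$, then $Z_n/\sqrt n\to\mathcal N(0,\sigma^2)$ in law.
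\end{lem}

\begin{lem}\label{lem:Fourier}
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Esseen \cite[\S XVI.3]{Fel})} Let $F,G$ be distribution functions with finite means and characteristic functions $\varphi_F,\varphi_G$, and let $G$ have a bounded density. For every $t_0>0$,
\[
\sup|F-G|\le\frac1\pi\int_{-t_0}^{t_0}\frac{|\varphi_F(t)-\varphi_G(t)|}{|t|}\,dt+\frac{24\sup G'}{\pi t_0}.
\]
\item \textup{(Beurling--Selberg \cite{Vaa})} For every bounded interval $I$ and $\epsilon>0$, there are continuous integrable functions $F_-\le\mathbf 1_I\le F_+$ with compactly supported Fourier transforms and $\int(F_+-F_-)<\epsilon$.
\end{enumerate}
\end{lem}

\end{document}
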